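\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\de}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}
\newtheorem*{relthm}{Relative Version}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Bing spines from spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freedman and Nguyen-Phan that Bing spines exist, and approximate every spine, in dimensions $\geq 3$. The spine is obtained from the dual cells of a triangulation by opening doors along a suitable spanning tree.
\end{abstract}

\maketitle

\section{Introduction}

All spaces and maps in this paper are PL, and $M$ is a compact $n$-manifold each of whose components has nonempty boundary. An \emph{elementary collapse} \cite{RS} passes from a polyhedron $P\cup D$ to $P$, where $D$ is a $k$-ball and $P\cap D$ is a $(k-1)$-ball in $\de D$, by retracting $D$ to $P\cap D$. A \emph{spine} of $M$ is a subpolyhedron $S$ of dimension $<n$ that is reached from $M$ by finitely many such steps. The retractions compose to a \emph{compound collapse} $c\colon M\to S$.

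\subsection*{Bing spines}
Freedman and Nguyen-Phan \cite{FN} call $S$ a \emph{Bing spine} when the collapse presents $M$ as the mapping cylinder of a locally flat immersion $c|_{\de M}\colon \de M\to S$. This means that every point of $\de M$ has a neighborhood which $c$ embeds in $M$ with a bicollar. The name comes from Bing's house with two rooms, a spine of this kind for the $3$-ball. Our purpose is to give a simple proof of their main theorem.

\begin{thm}[Approximation Theorem \cite{FN}]\label{main}
If $n\geq3$, then $M$ has a Bing spine, and every spine of $M$ is a limit of Bing spines in the Hausdorff topology.
\end{thm}

The same construction gives the relative form, which is the input to the weak $h$-principle of \cite{FN}.

\begin{relthm}
Let $n\geq 3$, let $A\subset\de M$ be a compact $(n-1)$-manifold, and put $B=\overline{\de M\setminus A}$. Let $Y$ be a Bing spine of $A$, with immersion $g\colon\de A\to Y$. Then every spine $S$ of $M$ with $S\cap A=Y$ is a Hausdorff limit of spines $X$ such that $X\cap\de M=Y$ and the compound collapse restricts to a locally flat immersion of $B$ onto $X$ extending $g$.
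\end{relthm}

The proof in \cite{FN} follows a given collapse and repairs each step at which the boundary would fold, by inserting a Bing spine of $S^{n-2}\times D^2$. These models are built by induction on $n$ from higher dimensional Bing houses, whose construction is the subject of a separate paper \cite{FN2}. The proof below needs no such models and no induction on dimension. The houses of \cite{FN2} are not assumed, and their existence is the case $M=D^n$.

Much of the setting is classical. Spines with generic singularities were constructed by Casler \cite{Casler} for $n=3$ and by Matveev \cite{Mat73} in higher dimensions. It is standard in that theory to start from the cells dual to a triangulation (see \cite[Section 5]{Martelli}) and to merge the complementary balls, for instance by the arch construction \cite[Chapter 1]{MatBook}. Gluing balls together along a tree is also an old device. For $n=3$, Chemtov and Wise \cite{CW} study immersions of the boundary of a thickening onto a $2$-complex without free faces. We borrow the idea of merging dual cells, but use none of these results. What we add is a condition on the tree that makes the merged cells immerse, and a way to arrange it by stellar subdivisions (Lemma \ref{tree}).

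\section{Proof of Theorem \ref{main}}\label{proof}

The plan is to divide $M$ into a collar and finitely many balls, the \emph{rooms}, and to glue the rooms to the collar along a tree of \emph{doors}. The result is again a collar, and it maps onto $M$. It is immersed provided that no two doors of a room touch.

We use four textbook facts; see \cite[Chapter I]{Hudson} for the first and \cite[Chapters 2 and 3]{RS} for the others.

\begin{enumerate}
\item[(P1)] \emph{Dual cells.} Let $K$ triangulate a compact $n$-manifold $N$, and let $v^*$ be the star of a vertex $v$ of $K$ in the barycentric subdivision. The $v^*$ are $n$-balls covering $N$, and several of them meet exactly when their vertices span a simplex. For an edge $uv$, the set $u^*\cap v^*$ is an $(n-1)$-ball in $\de u^*\cap\de v^*$, and it misses $\de N$ unless $uv\subset\de N$. The set $v^*\cap\de N$ is an $(n-1)$-ball in $\de v^*$ if $v\in\de N$, and is empty otherwise.
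\item[(P2)] \emph{Shelling.} Glue an $n$-ball to an $n$-manifold $W$ along an $(n-1)$-ball $D$ lying in both boundaries. Then $W$ is homeomorphic to the union, by a map that is the identity outside any given neighborhood of $D$.
\item[(P3)] \emph{Flatness.} An $n$-ball in the interior of an $n$-manifold has bicollared boundary.
\item[(P4)] \emph{Regular neighborhoods.} If $M$ collapses to $S\subset\Int M$, then $S$ has arbitrarily small compact manifold neighborhoods $N$ such that $\overline{M\setminus N}$ is a collar of $\de M$.
\end{enumerate}

\subsection*{Building the tree}

\begin{lemma}\label{tree}
Let $N$ be a compact connected $n$-manifold, $n\geq3$. Every triangulation of $N$ has a subdivision $K$ whose $1$-skeleton contains a spanning tree $T$ such that no edge of $T$ lies in $\de N$ and no two edges of $T$ lie in a common triangle of $K$.
\end{lemma}

\begin{proof}
Star each $n$-simplex $v_0\cdots v_n$ at an interior point $z$. The new edges $zv_i$ form a connected graph containing every vertex; choose a spanning tree $T_0$ of this graph. Assign to $zv_i$ the $n$-simplex obtained from $v_0\cdots v_n$ by replacing $v_{i+1}$ with $z$, indices being taken mod $n+1$. Each edge of $T_0$ now has an $n$-simplex containing it, and different edges have different simplices.

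Let $ab$ be an edge of $T_0$, write its simplex as a join $\sigma=ab*\rho$, and choose a vertex $w$ of $\rho$. Star $\sigma$ at an interior point $x$, and then star the $(n-1)$-simplex $x*\rho$ at an interior point $y$ (Figure \ref{move}). Since $n\geq3$, the edge $xw$ is a proper face of $x*\rho$, so it survives the second starring. Replace the tree edge $ab$ by the three edges
\[
ay,\qquad yb,\qquad xw .
\]
These starrings do not affect $\de\sigma$, so we can do this independently for all edges of $T_0$. As a graph, $T_0$ has had its edges subdivided and some leaves attached. We therefore obtain a spanning tree $T$ of the final subdivision $K$.

The interiors of the three displayed edges lie in $\Int\sigma$. Hence none of them lies in $\de N$, and a triangle containing one of them lies in $\sigma$. So two edges of $T$ in a common triangle come from the same $\sigma$. They share a vertex, so they are $ay$ and $yb$. But $ayb$ is not a triangle of $K$, because every simplex containing $y$ lies in $a*x*\rho$ or in $b*x*\rho$.
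\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0,0)--(1.2,3.6)--(3.8,3.6)--(5,0);
\draw[gray] (0,0)--(3.8,3.6);
\draw[gray,dashed] (5,0)--(1.2,3.6);
\draw[line width=1.8pt] (0,0)--(5,0);
\node[left] at (0,0) {$a$};
\node[right] at (5,0) {$b$};
\node[above left] at (1.2,3.6) {$w$};
\node[above] at (2.5,3.6) {$\rho$};
\draw[->] (5.8,1.8)--(7.2,1.8);
\begin{scope}[xshift=8cm]
\fill[gray!20] (2.5,0.9)--(1.2,3.6)--(3.8,3.6)--cycle;
\draw[gray] (0,0)--(1.2,3.6)--(3.8,3.6)--(5,0)--cycle;
\draw[gray] (0,0)--(3.8,3.6);
\draw[gray,dashed] (5,0)--(1.2,3.6);
\draw[line width=1.8pt] (2.5,0.9)--(1.2,3.6);
\draw[white,line width=5pt] (1.7,2.04)--(2.03,2.436);
\draw[line width=1.8pt] (0,0)--(2.5,3)--(5,0);
\fill (2.5,0.9) circle (2.5pt);
\fill (2.5,3) circle (2.5pt);
\node[left] at (0,0) {$a$};
\node[right] at (5,0) {$b$};
\node[above left] at (1.2,3.6) {$w$};
\node[below] at (2.5,0.85) {$x$};
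\node[above] at (2.5,3) {$y$};
\end{scope}
\end{tikzpicture}
\caption{Rerouting a tree edge when $n=3$. The shaded triangle is $x*\rho$.}
\label{move}
\end{figure}

\subsection*{Collapsing an immersed collar}
The next lemma is the usual collapse of a mapping cylinder. We include it to match the definition of a spine, and we allow $\de B\neq\varnothing$ for use in Section \ref{relative}.

\begin{lemma}\label{collar}
Let $B$ be a compact $(n-1)$-manifold and $F\colon B\times[0,1]\to M$ a locally injective surjection. Suppose that $F$ identifies two distinct points only if both lie in $B\times1$, and put $f=F(\,\cdot\,,1)$. Then $M$ collapses to $f(B)$, with compound collapse $F(p,t)\mapsto f(p)$. Moreover, some triangulation of $M$ collapses simplicially to $f(B)$.
\end{lemma}

\begin{proof}
Triangulate $B$ and $f(B)$ so that $f$ is simplicial. Being locally injective, $f$ stays simplicial under barycentric subdivision, so we may assume that it is injective on closed vertex stars. Number the vertices $v_1,\dots,v_m$ of $B$ and give $B\times[0,1]$ the standard prism triangulation: vertices $(v_j,1)$ and $(v_k,0)$ span a simplex when their projections do and every $j$ is at most every $k$. Since $F$ is injective on each $\st(v_i)\times[0,1]$, this descends to a triangulation of $M$.

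Delete the open stars of the vertices $F(v_i,0)$ in order. When its turn comes, the link of $F(v_i,0)$ is the cone from $f(v_i)$ on a copy of $\lk(v_i,B)$, which is an $(n-1)$-ball. So the deletion is an elementary collapse, with the simplicial retraction $F(v_i,0)\mapsto f(v_i)$. These retractions compose to $F(p,t)\mapsto f(p)$. Finally, a vertex whose link is a cone can always be deleted by simplicial collapses.
\end{proof}

\subsection*{Opening the doors}
We may assume that $M$ is connected. Let $C$ be a collar of $\de M$ and $N=\overline{M\setminus C}$. Take $K$ and $T$ from Lemma \ref{tree}, and choose a vertex $r\in\de N$. By (P1), the collar $C$ and the rooms $v^*$ cover $M$ and meet only along their boundaries; call them the \emph{pieces}. The \emph{doors} are the $(n-1)$-balls
\[
C\cap r^*\qquad\text{and}\qquad u^*\cap v^*\quad(uv\text{ an edge of }T).
\]
The doors of any one piece are pairwise disjoint. Indeed, $u^*\cap v^*$ meets $v^*\cap w^*$ only if $uvw$ is a triangle, and the front door $C\cap r^*$ lies in $\de N$, which all the other doors miss.

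Let $W$ be the disjoint union of the pieces, glued along the doors only. Let $F\colon W\to M$ be the surjection that is the inclusion on each piece. We make three observations.

\smallskip
(1) \emph{$W$ is a collar.} Start with $C$ and attach the rooms in order of their distance from $r$ in $T$. Each room is attached along a single door. This door misses the doors already used, so it lies in the boundary of the manifold built so far. By (P2) we may identify $W$ with $\de M\times[0,1]$ in such a way that $F(p,0)=p$.

\smallskip
(2) \emph{$F$ is locally injective.} Since the doors of a piece are disjoint, a point of $W$ lies either in one piece or in exactly two pieces joined by a door. The union of these pieces is a neighborhood of the point. The map $F$ is injective on it, because a door is the entire intersection of its two pieces in $M$.

\smallskip
(3) \emph{$F$ identifies only points of $\de M\times1$.} Points of $\de M\times 0$ and interior points of pieces are identified with no other point. Suppose that $F(p)=F(q)$ with $p\in\Int W$ and $q\neq p$. By (2) and invariance of domain, $F$ is open near $p$. So every point near $q$ is identified with a point near $p$. This is impossible, since interior points of pieces are dense in $W$.

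\smallskip
Thus $M$ is the mapping cylinder of the immersion $f=F(\,\cdot\,,1)$. By Lemma \ref{collar}, $X=f(\de M)$ is a spine, and its compound collapse restricts to $f$ on $\de M$. If $U\subset\de M$ is a small $(n-1)$-ball, then $f(U)$ lies in the boundary of the embedded $n$-ball $F(U\times[\frac12,1])\subset\Int M$. So $f$ is locally flat by (P3), and $X$ is a Bing spine.

\subsection*{Approximating a given spine}
The spine $X$ lies in $N$. It contains the barycenter of each $n$-simplex of $K$: such a point lies in more than two rooms, so it has more than one preimage in $W$, and (3) applies.

Now let $S$ be any spine and $\epsilon>0$. Compressing a thin collar gives an embedding $h\colon M\to\Int M$, as close to the identity as we wish, such that $M$ collapses to $h(M)$ and hence to $h(S)$. So we may assume that $S\subset\Int M$. By (P4), we can choose $C$ so that $N$ contains $S$ and lies within $\epsilon$ of $S$. Apply the construction to a triangulation of $N$ of mesh less than $\epsilon$. Then $X\subset N$ lies within $\epsilon$ of $S$, and every point of $S$ lies within $\epsilon$ of a barycenter belonging to $X$. This proves Theorem \ref{main}. \qed

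\section{The relative version}\label{relative}

The only change in the construction is that the collar is first cut open along $Y$. Again assume that $M$ is connected. Note that $B\neq\varnothing$, since $A$ has a spine and therefore no closed component.

\subsection*{Cutting the collar}
Let $G\colon\de A\times[0,1]\to A$ be the mapping cylinder structure of $g$. Recall that $\de A=\de B$, put
\[
B^+=(B\times0)\cup(\de B\times[0,1])\subset B\times[0,1],
\]
and let $G^+=\id_B\cup\, G\colon B^+\to\de M$. This is a locally injective surjection which identifies only points of $\de B^+=\de B\times1$.

Write $C=\de M\times[0,\delta]$. In Section \ref{proof}, replace the piece $C$ by $C^+=B^+\times[0,\delta]$, mapped onto $C$ by $G^+\times\id$. For $K$ fine enough we can choose the front door in $\Int B\times\delta$. The map $C^+\to C$ is one-to-one over a neighborhood of this door, so we can form $F\colon W\to M$ as before, and (2) still holds.

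Straightening the corner along $\de B\times0$ gives a homeomorphism $B\times[0,1]\to C^+$ that takes $B^+$ identically to $B^+\times0$. As in (1), it follows that $W=B\times[0,1]$, with $F^{-1}(\de M)=B^+$ and $F|_{B^+}=G^+$. The argument of (3) shows that $F$ identifies only points of $B\times1$. By Lemma \ref{collar}, $X=f(B)$ is a spine, where $f=F(\,\cdot\,,1)$. Moreover $X\cap\de M=Y$ and $f$ extends $g$. The immersion $f$ is locally flat on $\Int B$ by (P3), and near $\de B$ because there it is the product of $g$ with an interval.

The spine $X$ lies in $Z=N\cup(Y\times[0,\delta])$, and it contains $Y\times[0,\delta]$ and the barycenters of the $n$-simplices of $K$. So $X$ tends to $Z$ as the mesh of $K$ tends to zero.

\subsection*{Squeezing toward the given spine}
It remains to move $Z$ close to $S$. For this we use the boundary form of the regular neighborhood theorem. Call a compact manifold neighborhood $R$ of $S$ in $M$ \emph{regular} if $R$ collapses to $S$ and $R\cap\de M$ is an $(n-1)$-manifold that collapses to $S\cap\de M$. There are arbitrarily small regular neighborhoods. Any two are related by an ambient isotopy that is fixed on $S$ and outside any given neighborhood of their union \cite[Theorems 1 and 3, absolute case]{HZ}.

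Choose a collar $B\times[0,2\eta]$ of $B$ in $M$ that misses $Y$ and meets $A$ in $\de B\times[0,2\eta]$, and let $M_\eta=M\setminus(B\times[0,\eta))$. Compressing this collar gives a homeomorphism
\[
h_\eta\colon(M,A)\to(M_\eta,\,M_\eta\cap\de M)
\]
that fixes $Y$ and tends to the identity as $\eta\to0$. Since $M$ collapses to $M_\eta$, we may replace $S$ by the nearby spine $h_\eta(S)$, and so assume that $S\cap\de M=Y$.

Let $\epsilon>0$. Since $S\cap \de M\subset Z$, we can choose $\delta$ so small that $S$ lies within $\epsilon$ of $S\cap Z$. The compact set $S\cup Z$ misses $B$, so we can then shrink $\eta$ until it misses $B\times[0,2\eta]$. Now $h_\eta$ fixes $S$, and hence $M_\eta$ is a regular neighborhood of $S$ containing $Z$. So there is a homeomorphism $\varphi$ of $M$, fixed on $S\cup B$, that carries $M_\eta$ to within $\epsilon$ of $S$. As $\varphi(Z)\supset S\cap Z$, the Hausdorff distance from $\varphi(Z)$ to $S$ is at most $\epsilon$.

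Neither $Z$ nor $\varphi$ depends on $K$. For $K$ fine enough, the spine $\varphi(X)$ is therefore within Hausdorff distance $2\epsilon$ of $S$. It meets $\de M$ in $Y$, and its compound collapse restricts on $B$ to the locally flat immersion $\varphi\circ f$, which extends $g$. \qed

\end{document}
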